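# A Sharp Coupling Threshold for Synchronous Intermittency in Networks of Multistable Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a network of multistable oscillators stays synchronized while weak noise makes it switch between attractors. First, we show that negative Master Stability Functions (MSFs) do not ensure this. A network can synchronize exponentially from every initial condition and still fall apart at almost every switch. Then, we prove that switching is synchronous whenever $\sigma\lambda_2\ge(1+\sqrt\theta)\ell$. Here $\sigma$ is the coupling strength, $\lambda_2$ the algebraic connectivity, $\ell$ the classical passivity bound for noise-free synchronization, and $\theta$ the share of the collective noise that comes from independent sources. The factor $1+\sqrt\theta$, which equals 2 for independent noise, is optimal for every graph and every $\theta$. The oscillators may be non-gradient, chaotic and piecewise linear. Finally, for nearly common noise we obtain the exact barrier against desynchronization of any given smooth system. It yields a necessary and sufficient MSF criterion, in which saddles enter together with attractors.

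## Introduction

Many nonlinear systems have several attractors, and weak perturbations make them hop intermittently from one to another [1]. When such systems are coupled, one would like to know whether they hop together. Sevilla-Escoboza *et al.* [2] approached this question by computing the Master Stability Function [3] of each attractor separately. They argued, with support from electronic circuits, that synchronization survives intermittency if all transverse modes lie in the intersection of the stability regions. A switch, however, takes place away from the attractors, where these functions give no information.

Part of the difficulty is known from bubbling, in which transversally unstable orbits inside an attractor cause bursts of desynchronization [4,5]. The switches themselves are best understood in gradient systems. Berglund, Fernandez and Gentz [6] proved that a ring of noisy quartic double wells switches synchronously once $\sigma\lambda_2$ exceeds the largest slope of the local force, and precise transition times followed [7]. Without a potential, the most probable path can break a symmetry of the system, as Maier and Stein discovered [8]. Tian and Mitarai [9] derived a local test for this effect in globally coupled scalar units. They also observed that the barrier is proportional to the number of units when the path is synchronous. Other work treats small non-gradient networks numerically [10], large networks of bistable elements by approximate reductions [11], or the limit of infinitely strong diffusion [12]. To our knowledge, no sharp condition at finite coupling is available for general oscillators on general graphs.

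In this paper we provide such a condition. First, we express the problem in terms of the action of a noise-driven path. Second, we construct bistable oscillators that switch asynchronously although every transverse exponent is negative, for any coupling in the range $\ell\le\sigma\lambda_2<(1+\sqrt\theta)\ell$. Then, we prove that no such example exists above this range, where the network has exactly the barrier of one oscillator. Next, we give the exact form of the MSF criterion for nearly common noise. Finally, we evaluate the threshold for electronic circuits. The probabilistic argument common to these results is in the Appendix.

## Characterization of the noisy ensemble in terms of attractors and barriers

We write a solitary oscillator as
$$\dot x=f(x)=Jx+Bg(x),\qquad x\in\mathbb R^d,$$
where $g$ is globally Lipschitz, $B$ has independent columns, and the pair $(J,B)$ is controllable. The network is
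$$dx_i=\Big[f(x_i)-\sigma\sum_{j=1}^N L_{ij}BCx_j\Big]dt+B\big(\sqrt{\varepsilon_0}\,dW_0+\sqrt{\varepsilon_1}\,dW_i\big).\tag{1}$$
The $W_i$ are independent standard Brownian motions, $\varepsilon_0\ge0$ and $\varepsilon_1>0$. The matrix $L$ is the Laplacian of a connected undirected graph with nonnegative weights. Its eigenvalues are $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$, and we put $\nu_k=\sigma\lambda_k$. If all variables receive noise, we take $B=\mathbb 1$ and $J=0$, and then any Lipschitz $f$ and any coupling matrix $C$ are allowed.

For $X=(x_1,\dots,x_N)$, let $\bar x$ be the mean and $X_\perp=(x_i-\bar x)_i$. We use $\langle X,X'\rangle=N^{-1}\sum_i x_i\cdot x_i'$ and its norm $\|\cdot\|$. With $\xi=X_\perp$, the synchronization error is $\|\xi\|$. We define
$$\varepsilon=\varepsilon_0+\frac{\varepsilon_1}{N},\qquad \theta=\frac{\varepsilon_1}{N\varepsilon}\in(0,1].$$
Thus $\varepsilon$ is the intensity of the noise acting on the mean, and $\theta=1$ corresponds to independent noise. We let $\varepsilon\to0$ with $\theta$ and the network fixed.

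A path $\dot x=f(x)+Bw$ of one oscillator has action $I_1=\frac12\int|w|^2dt$. A path of the network, obtained by replacing the noise in Eq. (1) with controls $Bu_i\,dt$, has action
$$I=\frac12\int\Big(|\bar u|^2+\frac1\theta\|u_\perp\|^2\Big)dt.\tag{2}$$
This is the large deviation rate function at speed $1/\varepsilon$ [13,14]. On synchronous paths $I=I_1$. Let $V(y,z)$ be the infimum of $I_1$ over paths of any duration from $y$ to $z$, and likewise for sets.

We will often use the following *steering property*. The endpoints of a path of unit duration can be moved by $a_0$ and $a_1$ while the path changes by $O(|a_0|+|a_1|)$ uniformly, and its control changes by the same order in $L^2$. To see this, add to the path the least-energy solution of $\dot\zeta=J\zeta+Bv$ from $a_0$ to $a_1$. The new control is $w+v-g(x+\zeta)+g(x)$. The same construction works for the network. In particular, the least action needed to reach a point from a compact invariant set is finite and continuous.

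Statements about barriers and switches use two hypotheses of the kind usual in Freidlin–Wentzell theory [13].

**(H1)** Paths of one oscillator with bounded initial points and bounded action stay in a bounded set.

**(H2)** All $\omega$-limit sets of $f$ lie in finitely many disjoint compact invariant sets $K_1,\dots,K_n$, and $V(y,z)=0$ for $y,z$ in the same $K_j$. At least two of these sets are attractors, meaning that they are asymptotically stable. The union of the basins of the attractors is dense.

By steering, $V$ vanishes on any $K_j$ that is itself an $\omega$-limit set. Chaotic attractors, chaotic saddles and fractal basin boundaries are therefore allowed.

Fix an attractor $A$, and let $A'$ be the union of the others. The barrier of a solitary oscillator is $E=V(A,A')>0$. Denote by $\mathcal A,\mathcal A'$ the copies of $A,A'$ in the synchronization manifold. Let $\mathcal V(X)$ be the least network action from $\mathcal A$ to $X$, and let $E_N=\min_{\mathcal A'}\mathcal V$. Synchronous paths show that $E_N\le E$.

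Start the network within a small distance $r$ of $\mathcal A$, and let $\tau$ be the first time it comes within $r$ of $\mathcal A'$. The *switch* is the part of the trajectory that ends at $\tau$ and begins at the last preceding integer time at which the state is within $r$ of $\mathcal A$. The *error* of a switch, or of any path, is the maximum of $\|\xi\|$ along it.

An event holds *with high probability* if, for each sufficiently small $r$, its complement has probability $O(e^{-c/\varepsilon})$ for some $c>0$, uniformly in the initial point. Switching is *synchronous* if, for every $\delta>0$, the switch has error below $\delta$ with high probability. The Appendix proves the following link between actions and trajectories.

**Proposition.** *Suppose that, for some $h>E_N$, the set $\mathcal D=\{\mathcal V\le h\}$ is bounded and $\xi\to0$ along every noise-free orbit starting in it. Then each of the following holds with high probability.*

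*(i) The trajectory stays in $\mathcal D$ until time $\tau$, and $|\varepsilon\log\tau-E_N|\le\beta$ for any given $\beta\in(0,E_N)$.*

*(ii) The switch has error below $\delta$, provided the paths from $\mathcal A$ to $\mathcal A'$ with error at least $\delta$ have $\inf I>E_N$.*

*(iii) The switch has error above $\delta$, provided the paths from $\mathcal A$ to $\mathcal A'$ with error at most $\delta$ have $\inf I>E_N$.*

## Bidirectionally coupled systems: asynchronous switching

We begin with the classical condition for global synchronization without noise [15,16]. Suppose there are a symmetric positive definite matrix $P$ with $PB=C^T$, and constants $\ell,\alpha>0$, such that
$$(y-z)^TP\,[f(y)-f(z)]\le \ell\,|C(y-z)|^2-\alpha|y-z|^2\quad\text{for all }y,z.\tag{3}$$
For $B=C=P=\mathbb 1$, any $\ell$ above the one-sided Lipschitz constant of $f$ will do.

Put $Y_i=\sigma\sum_jL_{ij}Cx_j$ and $w_i=u_i-Y_i$, so that $\dot x_i=f(x_i)+Bw_i$. The function $S=\frac\sigma2\langle X,(L\otimes P)X\rangle$ is comparable to $\|\xi\|^2$, and
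$$\dot S=\langle w,Y\rangle+\frac\sigma N\sum_{i<j}|L_{ij}|\,(x_i-x_j)^TP\,[f(x_i)-f(x_j)].$$
We apply Eq. (3) on each edge and use the matrix inequality $\sigma L\le(\sigma L)^2/\nu_2$. This gives
$$\dot S\le\langle w,Y\rangle+\frac{\ell}{\nu_2}\|Y\|^2-\alpha\nu_2\|\xi\|^2.\tag{4}$$
Without noise $w=-Y$, so for $\nu_2\ge\ell$ the network synchronizes exponentially from every initial condition. Even this strong form of stability does not control the switches.

**Theorem 1.** *Take any connected graph, any $\theta\in(0,1]$, and any $\sigma,\ell>0$ with $\ell\le\sigma\lambda_2<(1+\sqrt\theta)\ell$. There is a smooth bistable planar system satisfying (H1), (H2) and Eq. (3), with $B=C=P=\mathbb 1$, that has the following properties. All transverse Lyapunov exponents of the network are negative. Nevertheless $E_N<E$, and for some $\delta>0$ the switch has error above $\delta$ with high probability.*

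*Proof.* A change of time unit multiplies all actions by one factor and preserves $\theta$. We may therefore assume $1<\ell\le\nu_2<1+\sqrt\theta$.

**The oscillator.** Fix a smooth function $b$ with $|b|\le4$, $b'\le1$ and $yb(y)<0$ for $y\ne0$, such that $b(y)=y-4$ on $[1,3]$. Given $c>2$ and $R>0$, take a smooth function $a$ with $|a|\le c$, $|a'|\le1$ and exactly three zeros $x_-<x_0<x_+$, all simple. We require $a=-c$ on an interval of length $R$ inside $(x_-,x_0)$, which we call the plateau. Both functions are taken constant near $-\infty$ and near $+\infty$. The oscillator is
$$\dot x=a(x)\Big[1-\frac{b(y)^2}{4c^2}\Big],\qquad \dot y=b(y).\tag{5}$$
Its limit sets are the attractors $A=(x_-,0)$ and $A'=(x_+,0)$ and the saddle $(x_0,0)$. The basins are the half-planes $x<x_0$ and $x>x_0$, so (H2) holds.

Outside a large ball, the radial component of the drift is at most some $-\gamma<0$, both for one oscillator and for the network. There the Euclidean radius grows at a rate of at most $-\gamma+|u|\le|u|^2/4\gamma$. This gives (H1) and the boundedness of $\{\mathcal V\le h\}$ for every $h$.

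The Jacobian is triangular, with diagonal entries at most 1 and an off-diagonal entry $O(1/c)$, uniformly in $R$. For large $c$, Eq. (3) therefore holds with some $\alpha>0$. Along any trajectory, the exponents of mode $k$ are at most $\ell-\alpha-\nu_k<0$.

**The barrier of one oscillator.** The function $\Psi(x,y)=-2\int_{x_-}^xa-\int_0^yb$ satisfies
$$\nabla\Psi\cdot f+\tfrac12|\nabla\Psi|^2=\tfrac12b^2\big(a^2/c^2-1\big)\le0 .$$
Hence $\dot\Psi\le\frac12|w|^2$ along any path. A path from $A$ to $A'$ crosses the line $x=x_0$, on which $\Psi\ge\Psi(x_0,0)$. This bound is approached by following $\dot x=-a(x)$, $y=0$ to the saddle and then moving freely. Thus $E=2\int_{x_-}^{x_0}|a|$, and the plateau contributes $2cR$.

**A cheaper path for the network.** Let $Le=\lambda_2e$ with $\max_i|e_i|=1$, and put $m=\|e\|^2$. Let all oscillators cross the plateau with a common coordinate $x$, at speed $v=c+1/c$, and at the fixed heights $y_i=2+e_i$. The required controls are
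$$u_i=\Big(2c+\frac{4e_i-e_i^2}{4c},\ \ 2+(\nu_2-1)e_i\Big).$$
Since $\sum_ie_i=0$ and $(4e_i-e_i^2)^2\le25e_i^2$, the action per unit time is at most $2cv-\Delta$, where
$$\Delta=\frac m2\Big[1-\frac{(\nu_2-1)^2}{\theta}-\frac{25}{16c^2\theta}\Big].$$
Because $0<\nu_2-1<\sqrt\theta$, we can fix $c$ so large that $\Delta>0$. The crossing then costs at most $2cR-\Delta R/v$.

At the two ends of the plateau we hold $x$ fixed and move the $y_i$ between $0$ and $2+e_i$ in unit time. This costs an amount $c_0$ independent of $R$. Elsewhere we use the synchronous path. Therefore $E_N\le E+c_0-\Delta R/v$, and we fix $R$ so large that $E_N<E$.

**Nearly synchronous paths.** Consider a path from $\mathcal A$ to $\mathcal A'$ with $I\le E$ and error at most $\delta$. Equation (3) and $\nu_2\ge\ell$ give
$$\tfrac12\tfrac d{dt}\|\xi\|^2\le-\alpha\|\xi\|^2+\|\xi\|\,\|u_\perp\|,$$
so $\int\|\xi\|^2\le2\theta E/\alpha^2$. The mean is a path of one oscillator with control $\bar u+q$, where $q=N^{-1}\sum_if(x_i)-f(\bar x)=O(\|\xi\|^2)$. The $L^2$ norm of $q$ is thus $O(\delta)$, uniformly in the duration. Since the mean goes from $A$ to $A'$, we have $\sqrt{2E}\le\sqrt{2I}+O(\delta)$. For small $\delta$ these paths have $\inf I>E_N$, and part (iii) of the Proposition applies. ∎

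In this example, spreading the oscillators in $y$ weakens the average force that opposes the switch. The noise pays to maintain the spread and saves more than that on the climb. The MSF measures only how fast a spread would decay, so it cannot detect this trade.

## Bidirectionally coupled systems: the threshold for synchronous switching

We now show that the range in Theorem 1 cannot be enlarged.

**Theorem 2.** *Suppose Eq. (3) holds and*
$$\sigma\lambda_2\ \ge\ (1+\sqrt\theta)\,\ell.\tag{6}$$
*Then every path of the network that starts on the synchronization manifold satisfies*
$$I\ \ge\ \frac1N\sum_{i=1}^NI_1(x_i)+\frac{\alpha\nu_2}{\sqrt\theta}\int\|\xi\|^2dt.\tag{7}$$
*Under (H1) and (H2), switching from every attractor is synchronous, $E_N=E$, and $|\varepsilon\log\tau-E|\le\beta$ with high probability for every $\beta>0$.*

*Proof.* Put $\kappa=1/(1+\sqrt\theta)$. The $Y_i$ have zero mean, so $\bar u=\bar w$, $u_\perp=w_\perp+Y$ and $\langle w_\perp,Y\rangle=\langle w,Y\rangle$. Expanding the squares verifies the identity
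$$\frac1\theta\|w_\perp+Y\|^2-\|w_\perp\|^2=\Big(\frac1\theta-1\Big)\|w_\perp+\kappa Y\|^2+\frac2{\sqrt\theta}\Big(\langle w,Y\rangle+\kappa\|Y\|^2\Big).\tag{8}$$
Condition (6) says that $\ell/\nu_2\le\kappa$. By Eq. (4), the last bracket is then at least $\dot S+\alpha\nu_2\|\xi\|^2$. Therefore
$$|\bar u|^2+\frac1\theta\|u_\perp\|^2\ \ge\ \|w\|^2+\frac2{\sqrt\theta}\big(\dot S+\alpha\nu_2\|\xi\|^2\big).$$
Integration gives Eq. (7), because $S$ vanishes initially and is never negative.

On a path from $\mathcal A$ to $\mathcal A'$, every oscillator travels from $A$ to $A'$, so $I_1(x_i)\ge E$. Hence $E_N=E$ and $\int\|\xi\|^2=O(I-E)$.

If also $I\le E+1$, then $\int\|\dot\xi\|^2$ is bounded uniformly, because $\|\dot\xi\|=O(\|\xi\|+\|u_\perp\|)$. It follows that
$$\max\|\xi\|^2\le2\Big(\int\|\xi\|^2\int\|\dot\xi\|^2\Big)^{1/2}=O\big(\sqrt{I-E}\big).$$
Paths with error at least $\delta$ thus have $\inf I>E$. The sets $\{\mathcal V\le h\}$ are bounded by Eq. (7) and (H1), and noise-free orbits synchronize by Eq. (4). Parts (i) and (ii) of the Proposition complete the proof. ∎

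For $\theta=1$, the step from Eq. (4) to Eq. (7) is a network form of the return-difference inequality of optimal control [17,18].

The two theorems identify $(1+\sqrt\theta)\ell$ as the exact threshold for the class of oscillators satisfying Eq. (3), on each individual graph. Independent noise doubles the required coupling. Particular systems may need less, as the gradient ring of Ref. [6] does. Above the threshold, the residence time is $\exp[NE/(N\varepsilon_0+\varepsilon_1)]$ to logarithmic accuracy, whatever the topology. The failure probabilities are exponentially small and uniform in the initial point, so the strong Markov property extends the conclusion to exponentially many consecutive switches.

The same calculation gives a bound valid at every noise level and network size, without (H1) or (H2). Assume Eq. (3), $\varepsilon_0=0$ and $\sigma\lambda_2\ge2\ell$, and start all oscillators at one point. Let $\Gamma$ be a measurable set of paths on $[0,T]$, such as those that end in another basin, and let $p$ be its probability for a solitary oscillator with noise intensity $\varepsilon_1$. With the mean degree $\bar k=\operatorname{tr}L/N$,
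$$\mathbb P\big(x_i\in\Gamma\text{ for all }i\big)\le\Big[p\,e^{\sigma\bar k\operatorname{tr}(CB)\,T/2}\Big]^N.\tag{9}$$
Indeed, by Girsanov's theorem the coupled process has density $e^{-NZ/\varepsilon_1}$ with respect to the uncoupled one, where
$$Z=\int_0^T\langle Y,\sqrt{\varepsilon_1}\,dW\rangle+\frac12\int_0^T\|Y\|^2dt .$$
Under the uncoupled law, Itô's formula and the estimate leading to Eq. (4) give $0\le S(T)\le Z+\frac12\varepsilon_1\sigma\bar k\operatorname{tr}(CB)\,T$. This bounds the density and proves Eq. (9).

## Master Stability Function of attractors and saddles

Theorem 1 excludes a general guarantee based on negative Lyapunov exponents at any fixed $\theta$. For a given system, however, exponents do decide the question as $\theta\to0$. In this section we drop Eq. (3), allow any $C$, and assume (H1), (H2) and that $Dg$ is bounded and Lipschitz. Both class II and class III couplings, in the terminology used in Ref. [2], are included.

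Let $\varphi_t$ be the flow of $f$, and let $\Phi_\nu(y,t)$ be the fundamental matrix of
$$\dot\zeta=[Df(\varphi_ty)-\nu BC]\,\zeta.\tag{10}$$
To every set $K_j$, attracting or not, we assign the MSF
$$\Lambda_j(\nu)=\lim_{t\to\infty}\frac1t\log\max_{y\in K_j}|\Phi_\nu(y,t)|,$$
where $|\cdot|$ is the operator norm. The limit exists by subadditivity. For an equilibrium or a cycle this is the usual MSF. For a chaotic set it accounts for the least stable orbits, as in the theory of bubbling [4]. We then define
$$\mathcal E(\nu)=\min\{V(A,K_j):\Lambda_j(\nu)\ge0\},\qquad E_*=\min_{k\ge2}\mathcal E(\nu_k),$$
with $\min\emptyset=\infty$. The function $\mathcal E$ is computed from one oscillator, and the graph enters only through its eigenvalues. The next result says that $E_*$ is the barrier against errors much larger than their natural scale $\sqrt\theta$.

**Theorem 3.** *(a) If $0<h<E_*$, there is $M$ such that, for all small $\theta$, every path starting on $\mathcal A$ with $I\le h$ satisfies*
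$$I\ \ge\ I_1(\bar x)+\frac1{M\theta}\Big(\max\|\xi\|^2+\int\|\xi\|^2dt\Big).\tag{11}$$
*(b) If $h>E_*$, then for every $M$ and all small $\theta$, some path starting on $\mathcal A$ has $I\le h$ and $\max\|\xi\|^2>M\theta$.*

*Proof of (a).* Choose $h'\in(h,E_*)$. The set $Q=\{y:V(A,y)\le h'\}$ is compact and forward invariant. Each orbit in $Q$ converges to a set $K_j\subset Q$, and $\Lambda_j(\nu_k)<0$ for all $k\ge2$. For some time $t_j$, we therefore have $|\Phi_{\nu_k}(\cdot,t_j)|<1/2$ on a neighborhood of $K_j$. Hence $\Phi_{\nu_k}(y,t)\to0$ for each $y\in Q$.

Cover $Q$ by finitely many open sets, on each of which the norm is below $1/2$ at some fixed time. Concatenating these times shows that the decay is uniform. So there is $T_0$ with $|\Phi_{\nu_k}(y,T_0)|\le1/4$ for all $y\in Q$ and $k\ge2$.

Now replace the free orbit in Eq. (10) by any path from $A$ with $I_1\le h'$. Such a path stays in $Q$. Divide any time interval into windows of length $T_0$ and a shorter remainder. By Gronwall's inequality there is $\eta>0$ such that the propagator has norm at most $1/2$ over each window with action below $\eta$. There are at most $h'/\eta$ other windows. These and the remainder each contribute a bounded factor. The propagator therefore decays exponentially, with constants independent of the path.

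Along a network path, the mean has control $\bar u+q$, and
$$\dot\xi=\big[\mathbb 1\otimes Df(\bar x)-\sigma L\otimes BC\big]\xi+(\mathbb 1\otimes B)(u_\perp+\tilde q),$$
where $q$ and $\tilde q$ are $O(\|\xi\|^2)$ by Taylor's formula. Put $F(t)^2=\max_{s\le t}\|\xi(s)\|^2+\int_0^t\|\xi\|^2$. The norms of $q$ and $\tilde q$ in $L^2(0,t)$ are $O(F^2)$.

As long as $F$ stays below a small constant $\delta_0$, we have $I_1(\bar x)\le h'$, so the propagator bound applies to each Laplacian mode. Variation of constants gives $F\le c_1(\|u_\perp\|_{L^2}+F^2)$. Taking $c_1\delta_0\le1/2$, we obtain
$$F\le2c_1\|u_\perp\|_{L^2}\le2c_1\sqrt{2\theta h}.$$
For small $\theta$ this is below $\delta_0$. Since $F$ is continuous and $F(0)=0$, the bound holds along the whole path. Finally,
$$I_1(\bar x)\le\tfrac12\int|\bar u|^2+O(F^2)\le I-\Big(\frac1{2\theta}-c_2\Big)\|u_\perp\|_{L^2}^2,$$
with $c_2$ independent of $\theta$. Equation (11) follows with $M=16c_1^2$.

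*Proof of (b).* Take $j$ and $\nu=\nu_k$ with $\Lambda_j(\nu)\ge0$ and $V(A,K_j)=E_*$. Add an input $Bv$ to Eq. (10), with $\zeta(0)=0$ and $\|v\|_{L^2}\le1$. We claim that $|\zeta(T)|$ is unbounded as $y\in K_j$, the integer $T$ and $v$ vary. The argument follows Datko [19].

The matrix in Eq. (10) is $J$ plus a bounded feedback through $B$, so its controllability Gramian over a unit interval is uniformly positive definite. If the claim failed, the Gramians over $[0,T]$ would be bounded. Splitting them into unit intervals would give
$$\sum_{t=1}^T|\Phi_\nu(\varphi_ty,T-t)|^2\le c_3\qquad(y\in K_j,\ T\ge1).$$
By invariance of $K_j$, this implies $|\Phi_\nu(y,t)|^2\le c_3$ for all $y\in K_j$ and integers $t\ge0$. Write $\Phi_\nu(y,T)=\Phi_\nu(\varphi_ty,T-t)\Phi_\nu(y,t)$ and sum the squared norms over $t$. We get $T|\Phi_\nu(y,T)|^2\le c_3^2$, which forces $\Lambda_j(\nu)<0$, a contradiction.

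Put $\eta=h-E_*$, and choose $y,T,v$ with $\eta|\zeta(T)|^2>M$. Reach $y$ synchronously with action at most $E_*+\eta/4$. Then follow
$$x_i(t)=\varphi_ty+\sqrt{\eta\theta}\,e_i\,\zeta(t),\qquad Le=\lambda_ke,\quad\|e\|=1.$$
The controls are $\sqrt{\eta\theta}\,e_iv+O(\theta)$, so this part costs at most $\eta/2+o(1)$ as $\theta\to0$. It ends with $\|\xi\|^2>M\theta$. ∎

For nearly common noise, the barrier against desynchronization thus exceeds the switching barrier $E$ **if and only if**
$$\Lambda_j(\sigma\lambda_k)<0\quad\text{for all }k\ge2\text{ and all }j\text{ with }V(A,K_j)\le E.\tag{12}$$

Suppose Eq. (12) holds, take $E<h<E_*$, and apply part (a) at a level slightly above $h$. Equation (11) shows that $E_N=E$ and that $\mathcal D$ is bounded. Along free orbits in $\mathcal D$, it makes $\int_0^\infty\|\xi\|^2$ finite while $\dot\xi$ is bounded, so $\xi\to0$. The Proposition now shows that switching is synchronous for small $\theta$. Moreover, with high probability, $\|\xi\|^2\le M\theta h$ during the entire residence time.

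If Eq. (12) fails, we use part (b) and the large deviation lower bound. For any $M$ and $\beta>0$, and for small $\theta$, an error above $\sqrt{M\theta}$ occurs within a suitable fixed time with probability at least $e^{-(E+\beta)/\varepsilon}$ as $\varepsilon\to0$.

Condition (12) adds to the attractor conditions of Ref. [2] one condition for each saddle that can be reached at the cost of a switch. These extra conditions matter already for a scalar double well with $B=C=1$. Its two attractors have negative MSFs for all $\nu>0$, whereas the unstable point $x_0$ requires $\sigma\lambda_2>f'(x_0)$.

## Application to electronic circuits

Theorem 2 does not require differentiability, so it accommodates ideal diodes. Consider Chua's circuit,
$$\dot x=\gamma_1[y-x-\chi(x)],\qquad\dot y=x-y+z,\qquad\dot z=-\gamma_2y,$$
with $\gamma_1,\gamma_2>0$ and a Lipschitz characteristic $\chi$ whose slopes are at least $-\mu$, where $\mu>0$. Let coupling and noise act on $x$ alone, so that $B=C^T=(1,0,0)^T$. The linear part is controllable.

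Take $P$ with diagonal $(1,\gamma_1,\gamma_1/\gamma_2)$, with $P_{23}=P_{32}=-s$ for a small $s>0$, and with all other entries zero. If $(x,y,z)$ now denotes the difference of two states, the left side of Eq. (3) is at most
$$\gamma_1\mu x^2-\gamma_1(x-y)^2+s\,[\gamma_2y^2-z^2-z(x-y)].$$
For $\ell>\gamma_1\mu$ and small $s$, this form minus $\ell x^2$ is negative definite. Inequality (7) therefore holds on every graph with
$$\sigma\lambda_2>(1+\sqrt\theta)\,\gamma_1\mu ,$$
and so does Eq. (9) when $\theta=1$.

For the Rössler-like circuit of Ref. [2], with coupling and noise on all three variables, we take $B=C=P=\mathbb 1$. Then $\ell$ can be any number above the eigenvalues of the symmetric parts of its two Jacobians. Coupling through $x$ or $y$ alone, with noise on all variables, is outside Eq. (3). That case belongs to the setting of Theorem 3 once the diode is smoothed as in Ref. [2].

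For both circuits, the statements about switches also need (H1) and (H2). We have not verified these at chaotic parameter values, and (H1) requires modifying the model at large amplitudes if it has unbounded orbits. Inequalities (7) and (9) need neither hypothesis.

## Conclusions

We have shown that the stability of synchronization does not determine whether a multistable network switches as a unit. For oscillators with passivity bound $\ell$, synchronous switching is guaranteed when $\sigma\lambda_2\ge(1+\sqrt\theta)\ell$, and the constant cannot be lowered on any graph. In that regime the network has exactly the barrier of one oscillator driven by the averaged noise. For nearly common noise the MSF approach becomes exact, provided it is applied to every set $K_j$ that the noise can reach at the cost of a switch.

The analysis concerns identical oscillators, undirected links and additive white noise. Parameter mismatch and directed networks remain open, as does the sharp threshold when independent noise also acts on uncoupled variables.

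## Appendix – From least action to switching probabilities

We prove the Proposition by the method of Freidlin and Wentzell [13]. The solution of Eq. (1) on a bounded time interval depends continuously on the initial point and the Brownian paths. Schilder's theorem and the contraction principle [14] therefore give, for a compact set $\mathcal K$ of initial points,
$$\limsup_{\varepsilon\to0}\varepsilon\log\sup_{X\in\mathcal K}\mathbb P_X(\Gamma)\le-\inf_{X\in\mathcal K}I_X(\Gamma)\quad(\Gamma\text{ closed}),$$
$$\liminf_{\varepsilon\to0}\varepsilon\log\inf_{X\in\mathcal K}\mathbb P_X(\Gamma)\ge-\sup_{X\in\mathcal K}I_X(\Gamma)\quad(\Gamma\text{ open}).$$
Here $I_X(\Gamma)$ is the infimum of the action over paths in $\Gamma$ that start at $X$.

Let $U_j$ be the closed $r$-neighborhood of the synchronous copy of $K_j$. Write $U$ for the neighborhood of $\mathcal A$ and $G$ for that of $\mathcal A'$. Fix $\eta>0$. For small $r$, the $U_j$ are disjoint and $U$ lies in the interior of $\mathcal D$. By steering and (H2), we may also assume that any two points of one $U_j$ are joined by a *link*, meaning a path with action at most $\eta$ and error at most $\delta$.

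The set $\mathcal D$ is compact and forward invariant, and $\mathcal V=h$ on its boundary. Let $\tau'$ be the first hitting time of $G\cup\partial\mathcal D$. An *excursion* runs from an integer time at which the state is in $U$ until the next such time, or until $\tau'$ if that comes first. We call a probability negligible if it is $O(e^{-c/\varepsilon})$ for every $c$.

**Waiting times.** Free orbits in $\mathcal D$ approach the synchronization manifold, in which the basins are dense. By steering, each point of $\mathcal D$ can therefore reach the interior of $U\cup G$ at a positive integer time with action below $\eta$. By compactness these times can be taken bounded. Each attempt succeeds with probability at least $e^{-2\eta/\varepsilon}$. By the Markov property, an excursion lasts longer than $e^{3\eta/\varepsilon}$ only with negligible probability.

Continuing from $U$, we can reach the interior of $G$ with total action below $E_N+3\eta$. The same reasoning shows that, up to negligible probability,
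$$\tau'\le e^{(E_N+5\eta)/\varepsilon}.\tag{13}$$

**Passages between the neighborhoods.** The $\omega$-limit set of a free orbit in $\mathcal D$ is a compact invariant subset of the manifold, so it meets the copy of some $K_j$. By compactness there is $T_1$ such that every such orbit is in the interior of some $U_j$ at one of the times $1,\dots,T_1$.

Paths that start in $\mathcal D$ and avoid these interiors at all those times form a closed set that contains no free orbit. Their action thus has a positive lower bound. Iterating, we find $T_2$ such that the probability of staying in $\mathcal D$ and avoiding every $U_j$ at $T_2$ consecutive integer times is at most $e^{-(h+3\eta)/\varepsilon}$. A given excursion contains such a stretch with probability $O(e^{-h/\varepsilon})$.

**One excursion.** We consider four kinds of excursion:

1. those ending on $\partial\mathcal D$;
2. those ending in $G$;
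3. those ending in $G$ with error at least $\delta$;
4. those ending in $G$ with error at most $\delta$.

For the first kind, put $\Theta=h$. For the others, let $\Theta$ be the smaller of $h$ and the infimum of $I$ over paths from $\mathcal A$ to $\mathcal A'$ with the same constraint on the error. We claim that an excursion is of a given kind with probability at most
$$e^{-(\Theta-c_n\eta)/\varepsilon}\tag{14}$$
for small $\varepsilon$, where $c_n$ depends only on $n$.

For the third kind, first mark an interval between consecutive integers in which the error reaches $\delta$. Now go through the integer times of the excursion in order. On meeting a set $U_j$, delete the trajectory up to its last visit to $U_j$ at an integer time, without deleting across the marked interval. Each index $j$ is used at most twice, so at most $2n+1$ pieces remain. Each piece but the last ends in the set $U_j$ where the next one starts. At its interior integer times a piece avoids all the $U_j$.

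Outside the exceptional events above, each piece has length at most $T_2+2$. There are then $O(e^{3(2n+1)\eta/\varepsilon})$ choices for the starting times, the integer lengths (rounded up for the last piece), the indices and the marked piece.

Fix one such choice. Each piece is then restricted to a closed set of paths by its endpoints and by the constraint on its error. Let $I_p$ be the infimum of the action over the set for piece $p$. By the Markov property and the upper bound, the choice has probability at most $\exp[-(\min\{h,\sum_pI_p\}-\eta)/\varepsilon]$.

Join admissible pieces by links, add an initial link from $\mathcal A$, and for kinds 2–4 add a final link to $\mathcal A'$. The resulting path has action at least $\Theta$. Hence $\sum_pI_p\ge\Theta-(2n+2)\eta$, and summing over the choices proves Eq. (14).

**Summation.** By Eq. (13), it suffices to sum Eq. (14) over $O(e^{(E_N+5\eta)/\varepsilon})$ starting times. If $\Theta>E_N$ and $\eta$ is small, then with high probability no excursion of that kind occurs. The first kind gives $\tau'=\tau$, and hence both the confinement to $\mathcal D$ and the upper bound on $\tau$ in (i). The switch is then the last excursion, so the third and fourth kinds give (ii) and (iii). Finally, summing Eq. (14) for the second kind over starting times up to $e^{(E_N-\beta)/\varepsilon}$ gives the lower bound on $\tau$. ∎

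## References

[1] A. N. Pisarchik and U. Feudel, Phys. Rep. **540**, 167 (2014).

[2] R. Sevilla-Escoboza, J. M. Buldú, A. N. Pisarchik, S. Boccaletti, and R. Gutiérrez, *Synchronization of intermittent behavior in ensembles of multistable dynamical systems*, arXiv:1502.04743.

[3] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[4] P. Ashwin, J. Buescu, and I. Stewart, Nonlinearity **9**, 703 (1996).

[5] G. Tirabassi, R. de Palma Aristides, C. Masoller, and D. J. Gauthier, *Bubbling in oscillator networks*, arXiv:2504.07374.

[6] N. Berglund, B. Fernandez, and B. Gentz, Nonlinearity **20**, 2551 (2007); arXiv:math/0611647.

[7] F. Barret, A. Bovier, and S. Méléard, *Uniform estimates for metastable transition times in a coupled bistable system*, arXiv:0907.0537.

[8] R. S. Maier and D. L. Stein, J. Stat. Phys. **83**, 291 (1996).

[9] C. Tian and N. Mitarai, *Bifurcation of transition paths induced by coupled bistable systems*, arXiv:1603.04477.

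[10] P. Ashwin, J. Creaser, and K. Tsaneva-Atanasova, *Quasipotentials for coupled escape problems and the gate-height bifurcation*, arXiv:2209.11521.

[11] H. Ishii and H. Kori, *Degree heterogeneity shapes escape mechanisms in networks of diffusively coupled bistable elements*, arXiv:2602.24039.

[12] S. Cerrai and N. Paskal, *Large deviations for fast transport stochastic RDEs with applications to the exit problem*, arXiv:1804.04734.

[13] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012).

[14] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Sec. 5.6.

[15] C. W. Wu and L. O. Chua, IEEE Trans. Circuits Syst. I **42**, 430 (1995).

[16] G.-B. Stan and R. Sepulchre, IEEE Trans. Autom. Control **52**, 256 (2007).

[17] R. E. Kalman, J. Basic Eng. **86**, 51 (1964).

[18] P. J. Moylan and B. D. O. Anderson, IEEE Trans. Autom. Control **18**, 460 (1973).

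[19] R. Datko, SIAM J. Math. Anal. **3**, 428 (1972).
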